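\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{algorithm}[theorem]{Algorithm}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Dec}{Dec}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sk}{sk}

\begin{document}

\title{Effective models for higher Leray--Serre spectral sequences of arbitrary towers of fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For towers of principal fibrations with $1$-reduced base and intermediate fibers, Guidolin and Romero computed part of the higher Leray--Serre spectral sequence from an effective chain complex. We construct an effective model for arbitrary towers of Kan fibrations or twisted products, with any fundamental groups and any monodromy. We require effective homology, with local coefficients for the base and the intermediate fibers, and we show that this requirement is necessary. Ordinary effective homology suffices when the monodromy is nilpotent, whereas every non-nilpotent monodromy gives rise to an undecidable problem. The model is filtered over $\Z^m$ and computes all of Matschke's pages from the $2$-page on, including those previously considered out of reach of effective homology.
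\end{abstract}

\section{Introduction}

A chain complex with several compatible filtrations carries more information than the spectral sequences of the separate filtrations. Matschke \cite{Mat1,Mat2} organized this information into a \emph{higher spectral sequence}, in which a page has several differentials and the pages are indexed by words. His guiding example is a tower of fibrations $E_0\to E_1\to\dots\to E_m=B$. The $2$-page is then the iterated homology of the base and the fibers, with local coefficients, and the limit is $H_*(E_0)$.

The $2$-page determines neither the differentials nor the extensions, and the simplicial sets of interest are usually of infinite type. The effective homology method \cite{RS} deals with both difficulties by passing to a chain complex of finite type. It was applied to the ordinary Leray--Serre spectral sequence in \cite{RRS}, and to towers by Guidolin and Romero \cite{GR}. Their main result \cite[Theorems~5.10 and~6.7]{GR} has three restrictions. The fibrations are principal. The base and all fibers but the top one are $1$-reduced. Finally, the terms obtained are those defined by one lexicographic order, and \cite[Remark~5.14]{GR} argues that effective homology cannot give all the pages of \cite{Mat2}.

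Some earlier results relax the connectivity assumption. Lambe and Stasheff \cite{LS} construct small unfiltered models of iterated fibrations by perturbation. Filakovsk\'y \cite{Fil} obtains the effective homology of one twisted product when the structure group is reduced or the reduction of the base has a special form. Marco-Buzun\'ariz and Romero \cite{MR} show that effective homology need not pass to universal covers, and give sufficient conditions under which it does. Effective spectral systems have also been extended to other constructions \cite{MGRR}. We are not aware of a result that covers general monodromy or all of Matschke's pages.

In this work we remove the three restrictions. Our main result, Theorem~\ref{thm:main}, applies to any tower of Kan fibrations or twisted products whose fibers and base have effective homology, with local coefficients except for the top fiber. It produces an effective $\Z^m$-filtered complex and a filtered chain map to $C_*(E_0)$ that is an isomorphism on all \emph{stable} terms (Definition~\ref{def:stable}). These include every page of \cite{Mat2} from the $2$-page on. If the monodromy is nilpotent, ordinary effective homology is enough, and for twisted products the model is then given by perturbation formulas (Theorem~\ref{thm:explicit}). We also show that the hypotheses and the range are sharp. Local coefficients are necessary, nilpotency is exactly the condition under which one can dispense with them, and outside the stable range terms can be infinitely generated.

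We use Deligne's d\'ecalage \cite{Del}, and homotopies and cones that shift the filtration as in \cite{CG,CELW}, here in all $m$ directions at once. The bookkeeping of effective groups follows \cite{RS,CKM}. Our cell attachments are modeled on those of Wall \cite{Wall}, and the factorization argument in Proposition~\ref{prop:approx} is of the kind used in \cite{BV}. What makes these tools applicable to towers is an elementary observation: a face operator that lowers the last filtration lowers all of them (Lemma~\ref{lem:faces}).

The paper is organized as follows. Section~\ref{sec:prelim} collects preliminaries, and Section~\ref{sec:stable} introduces stable terms. Section~\ref{sec:tower} studies the filtered complex of a tower. Section~\ref{sec:main} proves the main theorem, and Section~\ref{sec:explicit} gives the explicit construction. Section~\ref{sec:sharp} contains the sharpness results. We close with examples and conclusions.

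\section{Preliminaries}\label{sec:prelim}

\subsection{Spectral systems}

Let $C$ be a chain complex with subcomplexes $F_p$ indexed increasingly by a poset. For $z\le s\le p\le b$, the corresponding \emph{term} of its spectral system \cite{Mat1} is
\[
S_n[z,s,p,b]=\frac{F_pC_n\cap d^{-1}(F_zC_{n-1})}{d(F_bC_{n+1})+F_sC_n},
\]
where the denominator is to be intersected with the numerator. Terms are related by differentials induced by $d$ and by maps induced by inclusion, and the latter describe all extensions. A filtered chain map commutes with both kinds of maps.

\subsection{Simplicial sets and fibrations}

Chain complexes of simplicial sets are normalized. Every simplex $x$ is an iterated degeneracy of a unique non-degenerate simplex, its \emph{core}, whose dimension we denote by $\deg x$.

Suppose that a simplicial group $G$ acts on a simplicial set $X$ and that $\tau\colon Y\to G$ is a twisting operator \cite{May}. The \emph{twisted product} $X\times_\tau Y$ differs from $X\times Y$ only in its last face, $\partial_n(x,y)=(\tau(y)\cdot\partial_nx,\partial_ny)$. By a \emph{fibration} we mean either a Kan fibration or the projection of a twisted product.

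All local systems have finitely generated abelian stalks. A local system is \emph{nilpotent} if it has a finite filtration with constant quotients. Over a connected space with fundamental group $\pi$, this means that a power of the augmentation ideal $I\subset\Z\pi$ kills the stalk. Nilpotent systems are closed under subsystems, quotients and extensions.

\subsection{Effective homology}

The simplicial sets and maps given to our algorithms are \emph{computable}: the simplices form a decidable set of strings and all operators are computable. A local system is computable if an algorithm returns a finite presentation for each vertex and a matrix for each edge. All computability statements are uniform in their data.

A \emph{reduction} $C\Rightarrow D$ consists of chain maps $f\colon C\to D$ and $g\colon D\to C$ and a homotopy $h$ with $fg=1$, $1-gf=dh+hd$, $fh=0$, $hg=0$ and $hh=0$. A free complex is \emph{effective} if an algorithm returns a finite basis and the differential in each degree. A simplicial set $X$ has \emph{effective homology} if computable reductions $C(X)\Leftarrow\hat C\Rightarrow DX$ are given with $DX$ effective \cite{RS}.

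We shall handle groups $A/A'$, where $A'\subseteq A$ are recursively enumerable subgroups of a free abelian group with decidable basis. A homomorphism between such groups is \emph{computable} if its graph, as a set of pairs of representatives, is recursively enumerable. Connecting homomorphisms and inverses of computable isomorphisms are therefore computable. Such a group is \emph{effective} if we are given a finite presentation and a computable isomorphism with the group so presented. The following fact is standard; compare \cite{RS,CKM}.

\begin{lemma}\label{lem:five}
Kernels, images and cokernels of computable homomorphisms between effective groups are effective. In an exact sequence $A_1\to\dots\to A_5$ of computable homomorphisms, $A_3$ is effective if the other four groups are.
\end{lemma}

\begin{proof}
Evaluate a homomorphism on generators and use the Smith normal form. This proves the first statement and reduces the second to a short exact sequence. There, we find by enumeration lifts of the generators of the quotient, and express the lifted relations in the generators of the subgroup.
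\end{proof}

\begin{definition}
A computable simplicial set $X$ has \emph{effective homology with local coefficients} if an algorithm makes $H_n(X;L)$ effective for every $n$ and every computable local system $L$.
\end{definition}

\begin{lemma}\label{lem:nil}
Let $X$ be connected and have effective homology, and let $L$ be a computable nilpotent local system with stalk $A$. Then the subgroups $I^rA$ can be computed, and the groups $H_n(X;L)$ are effective.
\end{lemma}

\begin{proof}
Join each vertex to the base vertex by an edge path, found by search. The edges occurring in generators of $H_1(X)$ then give loops $\gamma_1,\dots,\gamma_t$ such that the elements $\gamma_i-1$ generate $I/I^2\cong H_1(X)$. Thus $IA'=\sum_i(\gamma_i-1)A'+I^2A'$ for every submodule $A'$. Iterating and using nilpotency gives $IA'=\sum_i(\gamma_i-1)A'$, which can be computed. Homology with the constant coefficients $I^rA/I^{r+1}A$ is obtained from $DX$, and Lemma~\ref{lem:five} applies to the long exact sequences.
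\end{proof}

\subsection{Homological perturbation}\label{sec:pert}

Let $(f,g,h)\colon C\Rightarrow D$ be a reduction. A perturbation $\delta$ of the differential of $D$ transfers to the perturbation $g\delta f$ of $C$, with the same reduction. A perturbation $\delta$ of $C$ with $h\delta$ locally nilpotent transfers to the perturbation $f\delta(1+h\delta)^{-1}g$ of $D$, with the reduction
\[
\bigl(f(1+\delta h)^{-1},\ (1+h\delta)^{-1}g,\ (1+h\delta)^{-1}h\bigr).
\]
These are the Trivial and Basic Perturbation Lemmas \cite{RS}.

The twisted Eilenberg--Zilber theorem gives a reduction $C(X\times_\tau Y)\Rightarrow C(X)\otimes_tC(Y)$ that is natural in $Y$. The twisted differential is the tensor differential plus terms that lower the dimension in $Y$. The term that lowers it by exactly one is
\begin{equation}\label{eq:shih}
x\otimes y\longmapsto(-1)^{|x|+n}\bigl(\tau(\epsilon_y)x-x\bigr)\otimes\partial_ny,
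\end{equation}
where $\epsilon_y$ is the last edge of the $n$-simplex $y$. See \cite{Shih}, or \cite[\S\S3--4]{Fil} with the order of the vertices reversed.

\section{Higher spectral sequences and stable terms}\label{sec:stable}

We order $\Z^k$ coordinatewise and write $\one=(1,\dots,1)$. Consider free graded groups in which each basis element $\sigma$ has a \emph{multidegree} $q(\sigma)\in\Z^k$. A homomorphism has \emph{order} $\le v$ if it sends each $\sigma$ to a combination of basis elements of multidegree $\le q(\sigma)+v$. It is \emph{filtered} if it has order $\le0$.

\begin{definition}
For $k\ge0$, a \emph{$k$-filtered complex} is a bounded below free chain complex with such a basis and a filtered differential. It is \emph{finite} if its basis is finite, and its \emph{dimension} is then its top degree. For a downset $p\subseteq\Z^k$, the subcomplex $F_p$ is spanned by the $\sigma$ with $q(\sigma)\in p$. We write $F_{\le Q}$ when $p$ is the downset generated by a point $Q$.
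\end{definition}

The \emph{$N$-skeleton} of a complex is its part in degrees $\le N$. For $k$-filtered complexes $T$ and $C$, let $\Hom(T,C)_n$ consist of the maps $\phi$ of degree $n$ and order $\le n\one$ whose boundary $d\phi-(-1)^n\phi d$ has order $\le(n-1)\one$. We denote the homology of this complex by $[T,C]_n$. Thus $[T,C]=[T,C]_0$ is the group of filtered chain maps modulo homotopies of order $\le\one$. These are the morphisms of a category $\K_k$.

The suspension $\Sigma C$ raises degrees by $1$ \emph{and multidegrees by $\one$}, so that $[T,C]_n=[\Sigma^nT,C]$. The cone of a filtered chain map $g\colon D\to C$ is $\Cone(g)=C\oplus\Sigma D$, with the usual differential. Its off-diagonal part has order $\le-\one$, so it imposes no condition in the definition of $\Hom$. Hence $\Hom$ commutes with suspensions and cones in each variable, and $\K_k$ is triangulated \cite{BK}. In particular, suppose that part of a basis spans a subcomplex and that the off-diagonal part of $d$ has order $\le-\one$. Then subcomplex, complex and quotient form a distinguished triangle.

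Let $\phi\colon K\to\Cone(g)$ be a filtered chain map, and write $\phi(x)=(\alpha x,\Sigma\beta x)$. Put $D'=D\oplus K$, with differential $d-\beta$ on $K$, and $g'=(g,\alpha)$. Then $g'\colon D'\to C$ is a filtered chain map that extends $g$, and $\Cone(g')=\Cone(\phi)$. We call this \emph{attaching $K$ along $\phi$}.

\begin{definition}\label{def:stable}
A term $S[z,s,p,b]$ of an $m$-filtered complex is \emph{stable} if $z+\one\subseteq s$ and $p+\one\subseteq b$. An \emph{effective model} of $C$ is an effective $m$-filtered complex $D$ with a computable filtered chain map $D\to C$ that induces isomorphisms on all stable terms.
\end{definition}

\begin{lemma}\label{lem:dec}
Let $g\colon D\to C$ be a filtered chain map with cone $W$. Suppose that, for every downset $p$, every cycle of $F_pW$ is a boundary in $F_{p+\one}W$. Then $g$ induces isomorphisms on all stable terms. In particular, this holds if $g$ is invertible in $\K_m$.
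\end{lemma}

\begin{proof}
Define subcomplexes $\Dec_pC$ by
\[
(\Dec_pC)_i=F_{p+i\one}C_i\cap d^{-1}(F_{p+(i-1)\one}C_{i-1}).
\]
Then $\Dec_pW$ is the cone of $\Dec_pg$, and it is acyclic by hypothesis. So every $\Dec_pg$ is a quasi-isomorphism. Fix $n$ and put $A_p=\Dec_{p-n\one}C$. By the five lemma, it suffices to prove the natural identity
\[
S_n[z,s,p,b]=\im\bigl(H_n(A_p/A_{z+\one})\to H_n(A_{b-\one}/A_s)\bigr)
\]
for $z+\one\subseteq s\subseteq p\subseteq b-\one$. The classes in the source are represented exactly by the $x\in F_pC_n$ with $dx\in F_z$. Such a class maps to zero if and only if $x=dy+w$ with $y\in F_b$, $w\in F_s$, $dy\in F_{b-\one}$ and $dw\in F_{s-\one}$. The last two conditions are automatic, since $dy=x-w\in F_p$ and $dw=dx\in F_z$.
\end{proof}

The papers \cite{GR,Mat2} use coordinates $x$ with $q_j=x_j+\dots+x_m$, in which $\one$ is the last unit vector $e_m$. The downsets of \cite{GR} are lower sets for the lexicographic order of $q$. The $2$-page has $s=z+\one$ and $b=p+\one$, so it is stable, as are the later terms considered there.

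The pages $S(P;\omega)$ of \cite{Mat2} are indexed by admissible words $\omega$ in the letters $j$, $j^\infty$ ($1\le j\le m$) and $\mathrm x$. The $2$-page is $\omega=12\cdots m$.

\begin{proposition}\label{prop:words}
Suppose that $\omega$ has a prefix in the letters $1,\dots,m$ in which all of them occur, with first occurrences in increasing order. Then every $S(P;\omega)$ is a stable term. This applies to all pages from the $2$-page on, and also to all pages from $1^{a_1}\cdots m^{a_m}$ on, where $a_j\ge1$.
\end{proposition}

\begin{proof}
We recall the description in \cite[\S3]{Mat2}. One has $S(P;\omega)=S[z,s,p,b]$ for four lower sets of a translation-invariant total order $\preceq$, which is a lexicographic order on the coordinates of $M_\omega x$. The matrix $M_\omega$ is obtained from the identity by reading $\omega$: a letter $j$ adds to row $j$ every other row $i$ for which $i^\infty$ has not yet occurred. Moreover
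\[
p\setminus s=P+V_\omega,\qquad P+B_\omega\subseteq b,\qquad(P-B_\omega)\cap z=\emptyset,
\]
where $V_\omega$ is a lattice and the set $B_\omega=B_\omega+V_\omega$ grows with $\omega$. Along our prefix one starts from $B=\{0\}$ and $\delta^i=e_i$. A letter $j$ replaces $B$ by $B+\{0,\delta^j\}$ and each $\delta^i$, $i\ne j$, by $\delta^i-\delta^j$.

When the letters read so far are $1,\dots,k$, induction shows that the first $k$ rows are non-negative combinations of the linear forms $q_j$. Indeed, the remaining rows are $x_{k+1},\dots,x_m$, whose sum is $q_{k+1}$. Hence all rows of $M_\omega$ are such combinations, and $z,s,p,b$ are downsets in our sense.

The steps $\delta^j$ taken up to and including the first letter $m$ add up to $e_m$. Thus $\one\in B_\omega$, and every $Q\in p\setminus s$ satisfies $Q+\one\in b$ and $Q-\one\notin z$. Every point of $p$ is $\preceq$ some such $Q$, so $p+\one\subseteq b$. Every point outside $s$ is $\succeq$ some such $Q$, so $z+\one\subseteq s$.
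\end{proof}

\section{Higher Leray--Serre spectral sequences of general towers}\label{sec:tower}

Fix a tower of fibrations
\begin{equation}\label{eq:tower}
E_0\to E_1\to\dots\to E_m=B,
\end{equation}
and let $E_{m+1}$ be a point. For a vertex $w$ of $E_{k+1}$, let $X_w\subseteq E_k$ be the fiber over $w$. In this way $B$ counts as the last fiber.

\begin{definition}
For $0\le k\le m$ and a simplicial map $Y\to E_k$, let $C^k(Y)$ be the $k$-filtered complex $C(E_0\times_{E_k}Y)$. For $1\le j\le k$, the coordinate $q_j(\sigma)$ is the $\deg$ of the image of $\sigma$ in $E_j\times_{E_k}Y$. For $Y'\subseteq Y$ we put $C^k(Y,Y')=C^k(Y)/C^k(Y')$.
\end{definition}

Faces and simplicial maps do not increase $\deg$, so this is a filtered complex, functorial in $Y$. The \emph{higher Leray--Serre spectral sequence} of the tower is the spectral system of $C(E_0)=C^m(B)$. This is the filtration of \cite[Definition~6.2 and Remark~6.3]{GR}, extended to all downsets. Its stable terms also include the ordinary Leray--Serre spectral sequence of each $E_0\to E_j$ from $E^2$ on, given by the downsets $\{q_j\le r\}$.

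For an $r$-simplex $y\colon\Delta^r\to Y$ we write $C_y=C^k(\Delta^r,\partial\Delta^r)$.

\begin{lemma}\label{lem:faces}
For $Y'\subseteq Y$, the off-diagonal part of the differential in $C^k(Y')\to C^k(Y)\to C^k(Y,Y')$ has order $\le-\one$. Moreover $C^k(\sk_rY,\sk_{r-1}Y)=\bigoplus_yC_y$, where $y$ runs over the non-degenerate $r$-simplices of $Y$.
\end{lemma}

\begin{proof}
Write a simplex as $x=\eta^*x_0$, with $x_0$ its core and $\eta$ a surjection of ordinals. If $\eta$ remains surjective when $i$ is deleted, then $\partial_ix$ has core $x_0$. Otherwise $\deg\partial_ix<\deg x$.

So if $q_j(\partial_i\sigma)=q_j(\sigma)$ for some $j\le k$, the images of $\sigma$ and $\partial_i\sigma$ at level $j$ have the same core, and hence so do their images in $Y$. This is impossible if $\partial_i\sigma$ lies over $Y'$ and $\sigma$ does not.

For the second statement, $y\colon\Delta^r\to Y$ identifies the simplices outside $\partial\Delta^r$ with the simplices that have core $y$. The induced bijections at all levels of the tower commute with degeneracies, so they preserve multidegrees.
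\end{proof}

\begin{lemma}\label{lem:vertex}
For every $y\colon\Delta^r\to Y$ and every vertex $v$ of $\Delta^r$, the inclusion $C^k(v)\to C^k(\Delta^r)$ is invertible in $\K_k$. For $r\ge1$, so are the connecting morphisms $C_y\to\Sigma C_{\partial_iy}$ of the triples $(\Delta^r,\partial\Delta^r,\Lambda^r_i)$. In particular $C_y\cong\Sigma^rC^k(v)$.
\end{lemma}

\begin{proof}
Let $v$ be the first or the last vertex. Then $\Delta^r$ has a simplicial strong deformation retraction onto $v$. Lift it, one level at a time, to compatible strong deformation retractions of the $E_j\times_{E_k}\Delta^r$ onto their parts over $v$. For a Kan fibration this is the relative homotopy lifting property. For a twisted product, lift equivariantly in the principal bundle and pass to the associated bundle; equivariant lifts are sections of a bundle with fiber $G$, which is a Kan fibration.

The retraction is a map of towers, so it is filtered. At each level, the prism on a simplex $x$ lies in the image of $\Delta^{\deg x}\times\Delta^1$, which has dimension $\deg x+1$. So the chain homotopy has order $\le\one$, and the inclusion is invertible.

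A general vertex $v$ is the first vertex of the face $\{v,\dots,r\}$, which shares its last vertex with $\Delta^r$. The first statement follows.

Now let $\Lambda\subseteq\Delta^r$ be a nonempty union of faces containing $v$. Then $C^k(v)\to C^k(\Lambda)$ is invertible. This follows by induction on the dimension and on the number of faces, using Lemma~\ref{lem:faces} and $C^k(\Lambda'\cup\Lambda'',\Lambda')=C^k(\Lambda'',\Lambda'\cap\Lambda'')$. Hence $C^k(\Delta^r,\Lambda^r_i)\cong0$, which gives the second statement.
\end{proof}

Let $T$ be a finite $k$-filtered complex. By Lemma~\ref{lem:vertex}, the groups
\[
\HH^T_j(v)=[T,C^k(v)]_j
\]
form a locally constant system on $E_k$. Proposition~\ref{prop:hom} will show that they are finitely generated under our hypotheses.

\begin{proposition}\label{prop:ss}
There is a convergent spectral sequence, natural in $Y\to E_k$,
\[
E^2_{r,j}=H_r(Y;\HH_j^T)\ \Longrightarrow\ [T,C^k(Y)]_{r+j}.
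\]
Suppose that the data are computable and that the groups $\HH^T_j(v)$ are effective. Then the local systems $\HH^T_j$ are computable. If the groups $H_r(Y;\HH^T_j)$ are also effective, so are the groups $[T,C^k(Y)]_n$.
\end{proposition}

\begin{proof}
Filter $\Hom(T,C^k(Y))$ by the skeleta of $Y$. By Lemma~\ref{lem:faces}, $E^1_{r,j}=\bigoplus_y[T,C_y]_{r+j}$. The filtration is finite in each degree, because $C_y$ vanishes below degree $\dim y$.

Identify $[T,C_y]_{r+j}$ with the stalk of $\HH_j^T$ at the first vertex of $y$, inductively, using $(-1)^r$ times the connecting morphism to the last face. Consider first $Y=\Delta^r$, over which $\HH^T_j$ is constant. The component of $d^1$ from the top cell to its $i$-th face is $(-1)^i$. For $r=1$ this follows from the exact sequence of $(\Delta^1,\partial\Delta^1)$. For $r\ge2$ and $i<r$ it follows by induction from $d^1d^1=0$, evaluated at the face $\partial_i\partial_r=\partial_{r-1}\partial_i$. For general $Y$, degenerate faces lie in a lower skeleton. So by naturality $(E^1,d^1)$ is the normalized chain complex of $Y$ with coefficients in $\HH^T_j$.

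The transport maps and these identifications are composites of maps induced by inclusions, connecting maps and their inverses. They are thus computable, as are all differentials. Finitely many applications of Lemma~\ref{lem:five} lead from $E^2$ to $[T,C^k(Y)]_n$.
\end{proof}

To pass from one level to the next, we regard a $k$-filtered complex $A$ as a $(k+1)$-filtered complex $A^\circ$ with $q_{k+1}=0$. For a vertex $w$ of $E_{k+1}$,
\begin{equation}\label{eq:circ}
C^{k+1}(w)=C^k(X_w)^\circ.
\end{equation}
Conversely, for a finite $(k+1)$-filtered complex $T$, let $T_{(j)}$ be its quotient by the basis elements with $q_{k+1}<-j$, regarded as a $k$-filtered complex.

\begin{lemma}\label{lem:image}
Naturally with respect to filtered chain maps of $A$,
\[
[T,A^\circ]_j\cong\im\bigl([T_{(j)},A]_j\to[T_{(j+1)},A]_j\bigr).
\]
\end{lemma}

\begin{proof}
Maps $T\to A^\circ$ of order $\le i\one$ are the same as maps $T_{(i)}\to A$ of order $\le i\one$. Apply this with $i=j$ to cycles, and with $i=j+1$ to the maps that bound them.
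\end{proof}

\section{Effective models for higher Leray--Serre spectral sequences}\label{sec:main}

We call the tower \eqref{eq:tower} \emph{nilpotent} if the fibers $X_w\subseteq E_k$ are connected for $1\le k\le m$, and the local systems $w\mapsto H_j(X_w)$ on $E_{k+1}$ are nilpotent for all $j$ and $0\le k\le m$. In this section the tower is computable and satisfies one of the following hypotheses.
\begin{itemize}
\item[(L)] The fibers of $E_0\to E_1$ have effective homology. The other fibers and $B$ have effective homology with local coefficients.
\item[(N)] The tower is nilpotent, and all fibers and $B$ have effective homology.
\end{itemize}
The data for $X_w$ are to be given uniformly in $w$. For a twisted product there is only one fiber to consider. The towers of \cite{GR} satisfy both (L) and (N).

We first compute the morphisms from finite complexes into $C^k(X_w)$. We then approximate $C^k(X_w)$ in a range of degrees, and finally assemble the approximations.

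\begin{proposition}\label{prop:hom}
For $0\le k\le m$, every vertex $w$ of $E_{k+1}$ and every finite $k$-filtered complex $T$, the groups $[T,C^k(X_w)]_n$ are effective.
\end{proposition}

\begin{proof}
We prove by induction on $k$ that the stalks of all systems $\HH_j^T$ on $E_k$ are effective, and that under (N) these systems are nilpotent. The statement for $k$ then follows from Proposition~\ref{prop:ss}, together with (L) or Lemma~\ref{lem:nil}.

For $k=0$ the systems are constant, with stalks $[T,\Z]_j$, so ordinary effective homology suffices. Effectivity of the stalks at level $k+1$ follows from the statement for $k$, equation \eqref{eq:circ} and Lemma~\ref{lem:image}.

Assume (N), and let $e$ be an edge of $E_{k+1}$. The two fibers over its ends are deformation retracts of $E_k\times_{E_{k+1}}\Delta^1$. Hence the spectral sequences of Proposition~\ref{prop:ss} for $Y=X_w$, from $E^2$ on, and their limits form local systems on $E_{k+1}$.

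For constant coefficients $A$, the system $w\mapsto H_r(X_w;A)$ is nilpotent by the universal coefficient theorem. By long exact sequences, the same holds for $w\mapsto H_r(X_w;L)$ whenever $L$ is nilpotent on $E_k$. So the $E^2$-terms are nilpotent, and hence so is $w\mapsto[T,C^k(X_w)]_n$.

Transport along $e$, in this system and in those of level $k+1$, is induced by the same chain map: an inclusion followed by the retraction of Lemma~\ref{lem:vertex}. Lemma~\ref{lem:image} therefore presents each system of level $k+1$ as a quotient of a nilpotent one.
\end{proof}

A filtered chain map $g\colon D\to C$ is an \emph{$N$-equivalence} if $[T,\Cone(g)]=0$ for all finite $T$ of dimension $\le N$. Equivalently, $[T,D]\to[T,C]$ is surjective for $\dim T\le N$ and injective for $\dim T<N$.

\begin{proposition}\label{prop:approx}
For every $k$, $w$ and $N\ge0$ one can compute a finite complex $D$ in non-negative degrees and an $N$-equivalence $D\to C^k(X_w)$.
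\end{proposition}

\begin{proof}
We use induction on $k$, and write $C=C^k(X_w)$.

\emph{Choice of cells.} For $k=0$ let $\mathcal M=\{\Z\}$. For $k\ge1$, generators of $H_0(X_w)$ provide finitely many vertices $v$ that meet every component. For each of them compute an $N$-equivalence $M_v\to C^{k-1}(X_v)$, and let $\mathcal M$ be the finite set of all skeleta of the complexes $M_v^\circ$. By Lemmas~\ref{lem:image} and~\ref{lem:vertex}, the following holds in both cases.
\begin{itemize}
\item[$(*)$] If $v$ is any vertex of $X_w$ and $\dim T\le N$, every morphism $T\to C^k(v)$ in $\K_k$ factors through a member of $\mathcal M$.
\end{itemize}
Let $M$ be the direct sum of the members of $\mathcal M$. For $i<0$ we have $[M,M]_i=[M,C]_i=0$. For $k=0$ this is clear from degrees. For $k\ge1$ it holds because $q_k=0$ on $M$ and $q_k\ge0$ on $C$.

\emph{Construction.} Start with $D=0$, and let $W$ always denote the cone of the current map $D\to C$. For $i=0,\dots,N$ in turn, compute generators of $[M,W]_i$. This group is effective by Proposition~\ref{prop:hom} and Lemma~\ref{lem:five}. The generators define a map $\phi\colon\Sigma^iM^t\to W$, along which we attach $\Sigma^iM^t$. Since $[M,M]_l=0$ for $l<0$, the long exact sequence shows that afterwards $[M,W]_l=0$ for all $l\le i$.

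\emph{Verification.} Let $W$ be the final cone. Call a finite complex $K$ \emph{good} if $\dim K\le N$ and $[K,W]=0$. Call a complex $A$ \emph{approximable} if every morphism $T\to A$, with $T$ finite of dimension $\le N$, factors through a good complex. It suffices to show that $W$ is approximable, since then all such morphisms into $W$ vanish.

For $M'\in\mathcal M$ and $r\ge0$, the $N$-skeleton of $\Sigma^rM'$ is good, so $\Sigma^rM'$ is approximable. By $(*)$, applied to $\Sigma^{-r}T$, so is $\Sigma^rC^k(v)$. Direct sums of approximable complexes are approximable, because $T$ is finite.

We claim that in a distinguished triangle $A_1\to A_2\to A_3\to\Sigma A_1$, the complex $A_2$ is approximable if $A_1$ and $A_3$ are. Given $f\colon T\to A_2$, factor its image in $A_3$ as $T\xrightarrow{u}K_3\to A_3$ with $K_3$ good. The complex $T'=\Sigma^{-1}\Cone(u)$ has dimension $\le N$, and there is a morphism of triangles
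\[
(T'\to T\to K_3\to\Sigma T')\longrightarrow(A_1\to A_2\to A_3\to\Sigma A_1).
\]
Factor $T'\to A_1$ through a good complex $K_1$. The composite $K_3\to\Sigma T'\to\Sigma K_1$ defines a triangle $K_1\to K_2\to K_3\to\Sigma K_1$ with $K_2$ good. Completing morphisms of triangles gives $T\to K_2\to A_2$, whose composite has the same image in $A_3$ as $f$. The difference factors through $A_1$, and hence through a good complex $K'$. So $f$ factors through $K_2\oplus K'$, which proves the claim.

By Lemmas~\ref{lem:faces} and~\ref{lem:vertex}, $C^k(\sk_NX_w)$ is now approximable. It contains the $N$-skeleton of $C$, so $C$ is approximable. The complex $\Sigma D$ is an iterated extension of suspensions of $M$, so it is approximable too. The triangle $C\to W\to\Sigma D$ finishes the proof.
\end{proof}

As $N$ grows, this construction may keep adding generators in low degrees. The next lemma allows us to avoid that.

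\begin{lemma}\label{lem:window}
Given a finite $m$-filtered complex $K$ and integers $a\le c$, one can compute a finite complex $K'$ concentrated in degrees $[a,c]$ and a filtered chain map $u\colon K'\to K$ with the following properties.
\begin{itemize}
\item[(i)] The map $[T,K']\to[T,K]$ is surjective for finite $T$ concentrated in $[a,c]$, and injective for finite $T$ concentrated in $[a,c-1]$.
\item[(ii)] If $c-a\ge m$, then $H_c(F_pK')\to H_c(F_pK)$ is surjective for every downset $p$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $U$ be the ordinary cone of $u$, in which multidegrees are not shifted. We arrange that
\begin{equation}\label{eq:window}
H_i(F_{\le Q}U)=0\qquad\text{for }a\le i\le c\text{ and }Q\in\Z^m.
\end{equation}
Fix a finite box containing the multidegrees of $K$, and start from $K'=0$. For $i=a,\dots,c$ in turn, for each $Q$ in the box and each generator of $H_i(F_{\le Q}U)$, adjoin to $K'$ a basis element of degree $i$ and multidegree $Q$ that kills this generator. For $Q$ outside the box, $F_{\le Q}U$ is zero or equals $F_{\le Q'}U$ with $Q'$ in the box. So \eqref{eq:window} holds.

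(i) Let $\langle T,K\rangle_v$ denote chain maps of order $\le v$ modulo homotopies of order $\le v$. Building a null-homotopy degree by degree, we get from \eqref{eq:window} that $\langle T,U\rangle_v=0$ for $T$ concentrated in $[a,c]$. Thus (i) holds for $\langle T,-\rangle_v$, for every $v$. It follows for $[T,-]$, which is the image of $\langle T,-\rangle_0\to\langle T,-\rangle_\one$.

(ii) Consider the cells $[Q',Q]$ of the unit cubical grid of $\mathbb R^m$ whose upper corner $Q$ lies in $p$. The cubical boundary makes $\bigoplus_{[Q',Q]}F_{\le Q'}U$ a double complex with columns $0,\dots,m$, augmented to $F_pU$. The cells in which a given basis element $\sigma$ occurs form a cubical complex. It is empty if $q(\sigma)\notin p$, and star-shaped about $q(\sigma)$ otherwise. Hence the rows resolve $F_pU$. So $H_c(F_pU)$ is assembled from subquotients of sums of groups $H_{c-l}(F_{\le Q'}U)$ with $0\le l\le m$, and these vanish.
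\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
There is an algorithm which, given a computable tower of fibrations satisfying \textup{(L)} or \textup{(N)}, constructs an effective model $g\colon D\to C(E_0)$. In particular, all stable terms of the higher Leray--Serre spectral sequence, with the differentials and extensions between them, are those of an effective complex. This includes every page $S(P;\omega)$ from the $2$-page on.
\end{theorem}

\begin{proof}
Let $C=C(E_0)$. We construct finite complexes $D^j\subseteq D^{j+1}$ and compatible maps $g^j\colon D^j\to C$ whose cones $W^j$ satisfy
\begin{equation}\label{eq:induct}
[T,W^j]=0\quad\text{for all finite $T$ concentrated in $[i,i+m]$ with $i\le j$.}
\end{equation}
For $j=-m-1$ we take $D^j=0$.

Given $g^j$, put $c=j+m+1$. Proposition~\ref{prop:approx} provides an $N$-equivalence $e\colon A\to C$ with $A$ finite and $N\ge\max(c,\dim D^j)$. There are a filtered chain map $\psi\colon D^j\to A$ and a homotopy of order $\le\one$ from $e\psi$ to $g^j$, and we find them by enumeration. They induce a map from $K=\Cone(\psi)$ to $W^j$, which is an $N$-equivalence by the five lemma.

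Apply Lemma~\ref{lem:window} to $K$ and $[j,c]$, and let $\phi\colon K'\to W^j$ be the composite. Attach $K'$ along $\phi$ to obtain $g^{j+1}$.

The map $[T,K']\to[T,W^j]$ is surjective for $T$ concentrated in $[j,c]$ and injective for $T$ concentrated in $[j,c-1]$. In the latter case its target is zero by \eqref{eq:induct}. In particular, the inclusion of the $(c-1)$-skeleton of $K'$ is zero in $\K_m$. Therefore $[T,K']=0$ for \emph{all} finite $T$ of dimension $<c$.

Now let $T$ be concentrated in $[i,i+m]$ with $i\le j+1$. In the exact sequence
\[
[T,K']\to[T,W^j]\to[T,W^{j+1}]\to[\Sigma^{-1}T,K']
\]
the first map is surjective and the last group is zero. So \eqref{eq:induct} holds for $j+1$.

This step adds generators only in degrees $\ge j$. Hence $D=\bigcup_jD^j$ is effective. The cone $W$ of $g=\bigcup_jg^j$ satisfies $[T,W]=0$ for every finite $T$ concentrated in $m+1$ consecutive degrees.

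Let $x\in F_pW_n$ be a cycle. It lies in a finite subcomplex $K\subseteq W$ spanned by basis elements. Apply Lemma~\ref{lem:window}(ii) to $K$ and $[n-m,n]$. It gives $x=ux'+dy$ with $y\in F_pK$ and $x'$ a cycle of $F_pK'$. The map $K'\to W$ has a null-homotopy $h$ of order $\le\one$. Thus $x=d(hx'+y)$ with $hx'+y\in F_{p+\one}W$. Lemma~\ref{lem:dec} and Proposition~\ref{prop:words} complete the proof.
\end{proof}

The terms of an effective filtered complex are computed by matrix diagonalization \cite{GR18}. We thus obtain the following algorithm.

\begin{algorithm}
Computation of the stable terms of a tower.\\
\emph{Input:}
\begin{itemize}
\item a computable tower of fibrations, with the data of \textup{(L)} or \textup{(N)};
\item a degree $n$ and decidable downsets $z,s,p,b$ defining a stable term.
\end{itemize}
\emph{Output:} a finite presentation of $S_n[z,s,p,b]$ with generators in $C_n(E_0)$, and the matrix of any differential or map induced by inclusion to another stable term.
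\end{algorithm}

\section{Explicit reductions for nilpotent towers}\label{sec:explicit}

The algorithm above relies on enumeration. For twisted products $E_k=X_k\times_{\tau_k}E_{k+1}$, with $X_m=B$, we now give a construction by perturbation in the spirit of \cite{LS,GR}. We assume (N) throughout.

An \emph{ordered basis} of an effective complex $M$ is a basis with a total order $\prec$ that refines the degree. An operator on $M\otimes K$ is \emph{increasing} if it maps $e\otimes K$ into $\sum_{e'\succ e}e'\otimes K$ for each basis element $e$. We use the same word for operators on $M$. An operator on $M$ of degree zero is \emph{unipotent} if it is the identity plus an increasing one.

\begin{lemma}\label{lem:one}
One can compute an effective complex $D_k$ with an ordered basis, and a chain of reductions, natural in $Y\to E_{k+1}$, that joins $C(X_k\times_{\tau_k}Y)$ to
\[
\bigl(D_k\otimes C(Y),\ d\otimes1+1\otimes d+\delta_k\bigr),
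\]
where $\delta_k$ is increasing and lowers the dimension in $Y$. If $\pi_1(E_{k+1})$ acts trivially on $H_*(X_k)$, then $D_k=DX_k$.
\end{lemma}

\begin{proof}
Write $H_j=H_j(X_k)$. We compute the subgroups $I^iH_j$ as in Lemma~\ref{lem:nil}. This only uses generators of $H_1(E_{k+1})$, which we have from the shorter tower.

Let $Z_j$ be the direct sum of the $j$-cycles of $DX_k$, of \emph{level} $0$, and of the free groups on finite generating sets of the nonzero $I^iH_j$, of level $i\ge1$. Let $R_j$ be the kernel of $Z_j\to H_j$. Define $(D_k)_j=R_{j-1}\oplus Z_j$, with the inclusions $R_j\subseteq Z_j$ as differential. Then $DX_k$ is a subcomplex with free acyclic quotient, so there is a reduction $D_k\Rightarrow DX_k$. It is an isomorphism when the action is trivial.

The filtration by levels induces a filtration of $R_j$ with free quotients, and we choose a basis adapted to it. In degree $j$ we put $R_{j-1}$ before $Z_j$, and order each by increasing level.

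Let $\nu$ be a chain endomorphism of $D_k$ with $\nu_*(I^iH_j)\subseteq I^{i+1}H_j$ for all $i$ and $j$. Then $\nu$ is homotopic to an increasing map. To see this, lift $\nu_*$ to a map of each $Z_j$ that raises levels. The lift preserves $R_j$ and defines an increasing chain map $\nu'$. The difference $\mu=\nu-\nu'$ maps $Z_j$ into $R_j$. Put $\phi=d^{-1}\mu$ on $Z_j$ and $\phi=0$ on $R_{j-1}$. Then $\mu-d\phi-\phi d$ vanishes on $Z_j$ and maps $R_{j-1}$ into $Z_j$. Hence $\nu-d\phi-\phi d$ is increasing.

Now apply the twisted Eilenberg--Zilber reduction. For each vertex $v$ of $E_{k+1}$, let $\gamma_v$ be the automorphism of $X_k$ given by transport along a chosen edge path from $v$ to the base vertex. Conjugate the differential by $x\otimes y\mapsto\gamma_vx\otimes y$, where $v$ is the image of the last vertex of $y$. This replaces $\tau(\epsilon)$ in \eqref{eq:shih} by the monodromy of a loop.

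Transfer the perturbation along $C(X_k)\Leftarrow\hat C\Rightarrow DX_k\Leftarrow D_k$, tensored with $C(Y)$. The nilpotency condition holds because the homotopies preserve the dimension in $Y$. The term \eqref{eq:shih} becomes $(-1)^{|x|+n}\nu(\epsilon_y)x\otimes\partial_ny$, where each $\nu(\epsilon)$ is a map $\nu$ as above. Let $\phi(\epsilon)$ be the corresponding homotopy. For a degenerate edge we have $\nu(\epsilon)=0$ and take $\phi(\epsilon)=0$.

The formula $\Phi(x\otimes y)=(-1)^{|x|+n}\phi(\epsilon_y)x\otimes\partial_ny$ gives zero for degenerate $y$, so it defines a natural operator. Conjugation by $1+\Phi$ replaces $\nu$ by $\nu-d\phi-\phi d$. The terms that lower the dimension in $Y$ by two or more raise the degree in $D_k$, so they are increasing as well.
\end{proof}

\begin{theorem}\label{thm:explicit}
For a tower of twisted products satisfying \textup{(N)}, put
\[
D=D_0\otimes\dots\otimes D_m,\qquad q_j(e_0\otimes\dots\otimes e_m)=|e_j|+\dots+|e_m|.
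\]
One can compute a filtered differential on $D$ and a chain of reductions joining $C(E_0)$ to $D$, in which all chain maps are filtered and all homotopies have order $\le\one$. Hence $D$ is an effective model. If the monodromy is trivial on homology, the graded group $D$ is $DX_0\otimes\dots\otimes DX_{m-1}\otimes DB$.
\end{theorem}

\begin{proof}
Let $M_0=\Z$ and $M_{k+1}=M_k\otimes D_k$. We order the basis of $M_{k+1}$ by degree, and then lexicographically. For $Y\to E_k$ we give $M_k\otimes C(Y)$ the multidegrees $q_j=|e_j|+\dots+|e_{k-1}|+\dim y$, for $1\le j\le k$. By induction on $k$ we construct a filtered differential on $M_k$ and a differential
\begin{equation}\label{eq:stage}
d\otimes1+1\otimes d+\delta\qquad\text{on }M_k\otimes C(Y),
\end{equation}
natural in $Y$, where $\delta$ is increasing and has order $\le-\one$. For $k=0$ we take $\delta=0$.

\emph{Transfer.} Let $Y\to E_{k+1}$, and evaluate \eqref{eq:stage} on $X_k\times_{\tau_k}Y$. Tensor the reductions of Lemma~\ref{lem:one} with $M_k$, and transfer $\delta$ along them. Their maps act as the identity on $M_k$. So $h\delta$ is increasing, and hence nilpotent in each degree, and the transferred perturbations remain increasing on $M_k$.

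In the coordinates $q_1,\dots,q_k$, the maps $f$ and $g$ have order $\le0$ and $h$ has order $\le\one$. So $h\delta$ and $\delta h$ are filtered. By the formulas of Section~\ref{sec:pert}, the perturbed maps satisfy the same bounds, and the transferred perturbations still have order $\le-\one$.

We obtain a natural differential on $M_{k+1}\otimes C(Y)$. Naturality with respect to $y\colon\Delta^n\to Y$ shows that it has the form
\[
e\otimes y\longmapsto d_ye\otimes y+\sum_{i=0}^n(-1)^{|e|+i}u_i(y)e\otimes\partial_iy+\cdots.
\]
The omitted terms involve faces of $y$ of codimension at least two, and $d_y$ and $u_i(y)$ depend only on the image of $y$ in $E_{k+1}$.

All terms except the first lower each of $q_1,\dots,q_{k+1}$. In particular, the $u_i(y)$ are filtered. They are also unipotent. Indeed, $1\otimes d$ contributes the identity, $\delta_k$ fixes the factor $M_k$ and increases the factor $D_k$, and the transferred perturbation increases the factor $M_k$.

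\emph{Making $d_y$ constant.} Since the differential squares to zero on $\Delta^n$, we have $d_y^2=0$ and $u_i(y)d_y=d_{\partial_iy}u_i(y)$. Compose these isomorphisms from $y$ down to a vertex, and continue, using also their inverses, along an edge path to the base vertex $v_0$ of $E_{k+1}$. This gives filtered unipotent isomorphisms
\[
\theta_y\colon(M_{k+1},d_y)\to(M_{k+1},d_{v_0})
\]
with filtered inverses, one for each simplex of $E_{k+1}$. Conjugate by the natural automorphism $e\otimes y\mapsto\theta_ye\otimes y$. The first term becomes $d_{v_0}\otimes1$, the $u_i(y)$ remain unipotent, and the omitted terms raise the degree in $M_{k+1}$. So the result has the form \eqref{eq:stage} for $k+1$.

\emph{Conclusion.} Taking $Y=E_{k+1}$, we have joined $M_k\otimes C(E_k)$ to $M_{k+1}\otimes C(E_{k+1})$. For $j>k$, let $q_j$ be the $\deg$ of the image in $E_j$ of the component in $Y$. All our operators are natural for the inclusion into $Y$ of the preimage of $\sk_rE_j$, so they do not increase $q_j$. The stated bounds therefore hold in all $m$ coordinates. The chain starts with $C(E_0)$ and ends with $M_{m+1}=D$. The two are isomorphic in $\K_m$, and Lemma~\ref{lem:dec} applies.
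\end{proof}

\begin{remark}
For the towers of \cite{GR} the monodromy is trivial, so our model has exactly the size of theirs. The obstruction proposed in \cite[Remark~5.14(ii)]{GR}, for $\omega=1212$, rests on an upper bound for the multidegrees that the twisted differential may reach. The offending multidegrees have a larger degree in $B$. They are never reached, because that differential is natural in $B$.
\end{remark}

\section{Study of the hypotheses and of the stable range}\label{sec:sharp}

We first show that the condition on local coefficients in (L) cannot be weakened.

\begin{proposition}
A connected computable simplicial set $B$ has effective homology with local coefficients if and only if an algorithm constructs an effective model for every twisted product over $B$ whose fiber has effective homology.
\end{proposition}

\begin{proof}
One implication is Theorem~\ref{thm:main}. Conversely, let $L$ be a computable local system. Identify all its stalks with one group $A$ by means of edge paths. Transport along the last edge of a simplex is a twisting operator with values in the discrete group $\operatorname{Aut}(A)$. This group acts on the nerve $K(A,1)$, which has effective homology \cite{RS}. The stable term $E^2_{n,1}$ of the resulting twisted product is computably isomorphic to $H_n(B;L)$, and a model makes it effective.
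\end{proof}

The same applies to any intermediate fiber, by extending the tower with identity maps above and points below. Next we show that nilpotency is exactly the condition under which ordinary effective homology suffices. The cell attachment in the proof is the classical one of \cite[Example~4.35]{Hat}; for related examples with universal covers see \cite{MR}.

\begin{lemma}\label{lem:unit}
Let a group $\pi$ act non-nilpotently on a finitely generated abelian group $A$. Then some $a\in\Z\pi$ of augmentation $1$ satisfies $aA\ne A$.
\end{lemma}

\begin{proof}
Suppose first that, for some prime $\ell$, the module $A/\ell A$ has a composition factor $V$ with $IV\ne0$. Choose $v\in V$ with $Iv\ne0$. Then $Iv=V$, so $xv=v$ for some $x\in I$. The element $a=1-x$ is not bijective on $V$, and hence it is not surjective on the finite group $A/\ell A$.

Otherwise $I^tA\subseteq\ell A$ for all primes $\ell$, where $t$ is the number of generators of $A$. So $I^tA$ lies in the torsion subgroup, whose exponent we call $N$. Iterating over the prime factors of $N$ gives $I^rA\subseteq NA$ for some $r\ge t$. As $NA$ is torsion-free, $I^rA=0$, contrary to the hypothesis.
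\end{proof}

\begin{theorem}\label{thm:undec}
Let $E\to B$ be a computable fibration whose fibers and connected base have effective homology. Suppose that $\pi_1(B)$ acts non-nilpotently on $A=H_j(X_w)$. Consider its pullbacks along computable maps $B'\to B$ that are integral homology equivalences, where $B'$ is given with effective homology. For some such pullback, $E^2_{2,j}$ is not finitely generated. If $H_2(B;A)$ is finitely generated, then no algorithm determines $E^2_{2,j}$, even for those pullbacks where it is finitely generated.
\end{theorem}

\begin{proof}
Take $a$ as in Lemma~\ref{lem:unit}. Attach a $3$-cell to $B\vee S^2$ along a $\Z\pi_1(B)$-multiple of the class of $S^2$, chosen so that the relative cellular complex with coefficients in $A$ is $A\xrightarrow{a}A$. Call the result $B_1$. The attaching map becomes null-homotopic in $B$, so $B_1$ retracts onto $B$.

By means of Kan's functor $\mathrm{Ex}^\infty$ \cite{GJ}, the attaching map and this null-homotopy can be realized on an iterated subdivision of $(\Delta^3,\partial\Delta^3)$. So we may take $B_1$ to be a simplicial set with finitely many non-degenerate simplices outside $B$, and the retraction to be simplicial. Then $C(B_1)=C(B)\oplus Z$ with $Z$ finite and acyclic, while
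\[
H_2(B_1;A)\cong H_2(B;A)\oplus A/aA.
\]

For a decidable set $J\subseteq\mathbb N$, let $B_J$ be the union along $B$ of one copy of $B_1$ for each element of $J$. A fixed contraction of $Z$ gives a reduction $C(B_J)\Rightarrow C(B)$. So $B_J$ has effective homology, uniformly in a decision procedure for $J$. The pullback to $B_J$ has
\[
E^2_{2,j}\cong H_2(B;A)\oplus\bigoplus_JA/aA.
\]
For $J=\mathbb N$ this group is not finitely generated. Now let $J$ be the set of $t$ such that a given Turing machine halts at step $t$ exactly. Then $J$ has at most one element, and the isomorphism type of $E^2_{2,j}$ decides whether the machine halts.
\end{proof}

Finally we turn to the range. For lower sets of a translation-invariant total order with $s\ne p$, the proof of Proposition~\ref{prop:words} shows that stability fails exactly when some $Q\in p\setminus s$ has $Q+\one\notin b$ or $Q-\one\in z$. For such terms, the next result is a converse to Theorem~\ref{thm:main}, apart from the restriction on the position of $Q$.

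\begin{proposition}
Suppose that $Q\in p\setminus s$ satisfies $n\ge Q_1\ge\dots\ge Q_m\ge1$, and that $Q+\one\notin b$ or $Q-\one\in z$. Then $S_n[z,s,p,b]$ is not finitely generated for some tower of products satisfying \textup{(L)} and \textup{(N)}.
\end{proposition}

\begin{proof}
Put $r=Q_m$ in the first case and $r=Q_m-1$ in the second, and let $Q_0=n$. Let $B$ be a countably infinite wedge of copies of $\Delta^{r+1}/\Lambda_0^{r+1}$. It is contractible and has effective homology. For $k<m$ let $X_k$ be the minimal simplicial sphere of dimension $Q_k-Q_{k+1}$, or a point if this number is $0$.

The Alexander--Whitney and shuffle maps are natural, hence filtered. So $C(X_0)\otimes\dots\otimes C(B)$ is a filtered retract of $C(E_0)$. It has in turn, as a filtered retract, an infinite sum of complexes $\Z y\to\Z x$ with $dy=x$ and $q(y)=q(x)+\one$. In the first case $x$ has degree $n$ and multidegree $Q$, and in the second case $y$ does. Either way, each summand contributes a copy of $\Z$ to $S_n[z,s,p,b]$.
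\end{proof}

\section{Examples}

A computable simplicial set $X$ has effective homology with local coefficients in each of the following cases.
\begin{itemize}
\item It is simply connected and has effective homology, by Lemma~\ref{lem:nil}.
\item A computable weak equivalence $X'\to X$ is given, where $X'$ comes with a finite list of its simplices in each dimension. The induced isomorphisms on homology with local coefficients are then computable.
\end{itemize}
The second case covers finite simplicial sets, nerves of finite groups, and $K(\Z,1)$, for which $X'=S^1$. Theorem~\ref{thm:main} applies to every computable tower built from such spaces.

One family consists of Postnikov towers of spaces that are not simple, presented as twisted products. Here the base is $K(\pi_1,1)$, with $\pi_1$ finite or finitely generated abelian, say. The fibers are $K(\pi_n,n)$ with $\pi_n$ finitely generated, and the action of $\pi_1$ is arbitrary.

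Another family comes from computable surjections of groups $\Gamma_0\to\dots\to\Gamma_m$, where the kernels and $\Gamma_m$ are given as finite or finitely generated abelian groups. The nerves form a tower of Kan fibrations, and we obtain a higher Lyndon--Hochschild--Serre spectral sequence. This covers the derived series of any polycyclic group.

The smallest instance of Theorem~\ref{thm:undec} is the connected double cover of the circle. With $t$ a generator of $\pi_1$, we may take $A=\Z[t]/(t^2-1)$ and $a=2-t$, so that $A/aA\cong\Z/3$. Thus the $1$-reducedness assumption of \cite{GR} cannot simply be deleted, even for one principal fibration with group $\Z/2$.

\section{Conclusions}

The stable part of the higher Leray--Serre spectral sequence of a tower, which contains all pages from the $2$-page on, is that of a single effective complex. This holds whenever the top fiber has effective homology and the other fibers and the base have effective homology with local coefficients. Nilpotent monodromy is the precise condition under which ordinary effective homology is enough.

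The general algorithm uses enumeration, and we claim no bound on its complexity. The construction of Section~\ref{sec:explicit} uses only reductions, perturbations, edge paths and integer linear algebra. We have not implemented it, and doing so in Kenzo is a natural next step. It would also be interesting to find perturbation formulas for non-nilpotent monodromy.

\end{document}
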